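\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand*{\eqdef}{\coloneqq}
\newcommand*{\Ninfty}{[n]^\infty}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ball}{Ball}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}

\title{A short proof of the size bound for maximal sets\\ of a given diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Bukh and Saatashvili proved that an inclusion-maximal set of diameter $d$ in a Hamming cube over $n$ letters
  has at most $d^2(n+8n^{2/3})^d$ points, unless it contains a ball of radius~$1$.
  We give a one-page proof, which also lowers the bound to $(n+2\log_2 n)^d$.
  The same argument gives their bound on the number of maximal balls in such a set, without the sunflower lemma.
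\end{abstract}

\section*{Introduction}
\paragraph{Motivation.}
Fix integers $n\geq 2$ and $d\geq 1$. Let $\Ninfty$ be the set of infinite words over the alphabet $[n]\eqdef\{1,\dotsc,n\}$.
Write $\dist$ for the Hamming distance, and call $\Ball(a,\ell)\eqdef\{b:\dist(a,b)\leq \ell\}$ an \emph{$\ell$-ball}.
A set $S\subset\Ninfty$ of diameter $d$ is \emph{$d$-maximal} if every proper superset of $S$ has larger diameter.

Briggs, Feng and Wells \cite{BFW} asked whether, for $n=2$ and fixed $d$, finite $d$-maximal sets can be arbitrarily large.
Bukh and Saatashvili showed that they cannot, over any alphabet. Their main theorem \cite[Theorem~1]{BS} says that
\begin{equation}\label{eq:BS}
  \abs{S}\leq d^2(n+8n^{2/3})^d
\end{equation}
for every $d$-maximal set $S$ without a $1$-ball. Subcubes of dimension $d$ show that no bound below $n^d$ is possible.

Their proof has two stages. An induction on partially specified words first bounds the number of elements of $S$ that extend a given partial word.
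The set $S$ is then split according to the letters in the $d$ coordinates where a diametral pair differs, and the resulting sum of products of
binomial coefficients is estimated, with small $n$ treated separately. The purpose of this note is to replace both stages by one extremal choice and one integral.

\paragraph{Sets without a \texorpdfstring{$1$}{1}-ball.}
The shorter argument also gives a better bound.
\begin{theorem}\label{thm:main}
  Every $d$-maximal set $S\subset\Ninfty$ without a $1$-ball satisfies
  \[
    \abs{S}\leq n^{dn/(n-1)}.
  \]
\end{theorem}
This implies \eqref{eq:BS} for all $n$ and $d$. Indeed, $2^v\leq 1+v$ for $v\in[0,1]$, and taking $v=\frac{\log_2 n}{n-1}$ gives
\[
  n^{n/(n-1)}\leq n+2\log_2 n=n+3\log_2 (n^{2/3})\leq n+3n^{2/3}.
\]
For $n=2$ the theorem gives $4^d$. We do not recover the separate binary result \cite[Theorem~3]{BS}, which gives $(4-10^{-10})^d$ for large~$d$.

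\paragraph{The number of maximal balls.}
As in \cite{BS}, let $S^{(\ell)}$ be the set of centers of those $\ell$-balls in $S$ that lie in no $(\ell+1)$-ball contained in~$S$.
Bukh and Saatashvili extended \eqref{eq:BS} to $d$-maximal sets without an $(L+1)$-ball, proving with the help of the sunflower lemma that
$\abs{S^{(\ell)}}\leq C(L,n)\,d^{2L+2}(n+8n^{2/3})^d$ \cite[Theorem~4]{BS}. Our proof extends as well, and gives a smaller power of~$d$.
\begin{theorem}\label{thm:balls}
  Every $d$-maximal set $S\subset\Ninfty$ without an $(L+1)$-ball satisfies
  \[
    \abs[\Big]{\bigcup_{\ell\geq 0} S^{(\ell)}}\leq 2(2dn+1)^L\, n^{dn/(n-1)}.
  \]
\end{theorem}

\paragraph{Origin of the ideas.}
Two ideas come from \cite[Proposition~8 and Lemma~9]{BS}: every word $y$ is far from some $r\in S$, and the distances from $y$ and from $r$ to a random
element of $S$ should be compared coordinate by coordinate. A far word plays a similar role in the algorithm of Gramm, Niedermeier and Rossmanith \cite{GNR}
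for the closest string problem, which asks for a smallest Hamming ball containing given words. For binary words, Fischer and Habib \cite{FH} solve that problem
in randomized time $4^d$, up to polynomial factors, where $d$ is the optimal radius. Bounding a partition function by integrating its logarithmic derivative
is a standard device; see, for instance, the occupancy method of Davies, Jenssen, Perkins and Roberts \cite{DJPR}.
What we add is the choice of $y$ as a maximizer of the partition function. The proofs below rely on no outside results.

\section{Sets without a \texorpdfstring{$1$}{1}-ball: proof of Theorem~\ref{thm:main}}\label{sec:main}
Let $S$ be a $d$-maximal set, and let $Z$ be a finite non-empty subset of~$S$. From now on we consider only words at finite distance from $S$, so all distances are finite.
For a word $y$ and $x\in[0,1]$, put
\[
  F_y(x)\eqdef\sum_{z\in Z}x^{\dist(y,z)},\qquad M(x)\eqdef\max_y F_y(x),
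\]
where $0^0=1$. Then $M(0)=1$ and $M(1)=\abs{Z}$, so we can bound $\abs{Z}$ by showing that $M$ grows slowly.

The words of $Z$ coincide outside a finite set of coordinates, and making $y$ coincide with them there does not decrease $F_y(x)$.
So $M$ is the maximum of finitely many polynomials. In particular, $M$ is continuous, and $[0,1]$ splits into finitely many intervals on each of which $M$ equals a single~$F_y$.

\begin{lemma}\label{lem:key}
  Let $0<x<1$, and let $y$ satisfy $F_y(x)=M(x)$. Pick $z\in Z$ at random with probability $x^{\dist(y,z)}/M(x)$. Then every word $r$ satisfies
  \[
    \E\dist(r,z)-\E\dist(y,z)\geq \eta\dist(r,y),\qquad\text{where }\ \eta\eqdef\frac{1-x}{1+(n-1)x}.
  \]
\end{lemma}
\begin{proof}
  Fix a coordinate $i$, and write $p(c)\eqdef\Pr[z_i=c]$. Replacing $y_i$ by a letter $c\neq y_i$ divides the terms of $F_y(x)$ with $z_i=c$ by $x$,
  multiplies those with $z_i=y_i$ by $x$, and leaves the rest unchanged. As the sum cannot increase, $(1/x-1)p(c)\leq(1-x)p(y_i)$. That is,
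  \[
    p(c)\leq x\,p(y_i)\qquad\text{for all }c\neq y_i.
  \]
  Since the probabilities add up to $1$, it follows that $p(y_i)\geq 1/(1+(n-1)x)$.

  Coordinate $i$ contributes $p(y_i)-p(r_i)$ to $\E\dist(r,z)-\E\dist(y,z)$. This is $0$ if $r_i=y_i$, and is at least $(1-x)p(y_i)\geq\eta$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $x$, $y$ and $z$ be as in the lemma. Some $r\in S$ has $\dist(r,y)\geq d$: if not, each word of $\Ball(y,1)$ would be within distance $d$ of all of $S$,
  and so would lie in $S$ by maximality. On the other hand, $\dist(r,z)\leq d$ because $r,z\in S$. Hence the lemma gives
  \[
    \frac{xF_y'(x)}{F_y(x)}=\E\dist(y,z)\leq d-\eta d=\frac{dnx}{1+(n-1)x}.
  \]
  Divide by $x$ and integrate over each of the intervals on which $M$ equals a single $F_y$. Adding the results, we obtain
  \[
    \ln\abs{Z}=\int_0^1\frac{M'(x)}{M(x)}\,\mathrm{d}x\leq\int_0^1\frac{dn}{1+(n-1)x}\,\mathrm{d}x=\frac{dn}{n-1}\ln n.
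  \]
  As $Z$ was an arbitrary finite non-empty subset of $S$, the theorem follows.
\end{proof}

\textsc{Remark.} The proof uses only that each word of $Z$ is within distance $d$ of all of $S$, and that no word is within distance $d-1$ of all of~$S$.
So it shows that any set whose smallest enclosing balls have radius $d$ has at most $n^{dn/(n-1)}$ such balls. In this form the base $n^{n/(n-1)}$ is optimal for every~$n$.
To see this, let $N$ be a multiple of $n$, and take the $n$ constant words of length $N$, followed by a common suffix. Here $d=N(n-1)/n$, and every word of length $N$ that uses all letters
equally often gives a center. There are at least $n^N/(N+1)^{n-1}$ such words.

\section{Counting maximal balls: proof of Theorem~\ref{thm:balls}}
When $L>0$, the integrand above acquires an extra term $L/x$. We therefore start the integration at a small $x_0>0$, and bound $M(x_0)$ by a second use of Lemma~\ref{lem:key}.

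\paragraph{Centers of maximal balls.}
Let $\rho(y)\eqdef\max_{r\in S}\dist(r,y)$. For every integer $\ell\geq 0$,
\begin{equation}\label{eq:ball}
  \Ball(y,\ell)\subset S\iff\rho(y)\leq d-\ell.
\end{equation}
The implication from right to left follows from the triangle inequality and the maximality of~$S$. For the converse, take $r\in S$ and change $y$ in $\ell$ of the infinitely many
coordinates where it agrees with~$r$. The result lies in $S$, and so $\dist(r,y)+\ell\leq d$.

By \eqref{eq:ball} and the assumption on $S$, we have $\rho(y)\geq d-L$ for all~$y$. We also have
\begin{equation}\label{eq:strict}
  \rho(z)\leq\rho(y)+\dist(y,z)-1\qquad\text{whenever }z\in S^{(\ell)}\text{ and }y\neq z.
\end{equation}
Indeed, let $b$ be a neighbor of $z$ that is one step closer to~$y$. The ball $\Ball(b,\ell+1)$ contains $\Ball(z,\ell)$, and so is not contained in~$S$.
Hence \eqref{eq:ball} gives $\rho(z)\leq d-\ell\leq\rho(b)\leq\rho(y)+\dist(y,b)$, which is \eqref{eq:strict}.

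\paragraph{Growth of \texorpdfstring{$M$}{M}.}
Let $Z$ be a finite non-empty subset of $\bigcup_\ell S^{(\ell)}$, define $M$ as in Section~\ref{sec:main}, and let $x$, $y$ and $z$ be as in Lemma~\ref{lem:key}.
Applying that lemma to a word $r\in S$ farthest from $y$, we get
\begin{equation}\label{eq:rho}
  \E\dist(y,z)+\eta\rho(y)\leq\E\rho(z)\leq d.
\end{equation}
Since $\rho(y)\geq d-L$ and $0<\eta<1$, this yields $\E\dist(y,z)\leq d-\eta d+L$. So, for all but finitely many $x\in(0,1)$,
\[
  \frac{M'(x)}{M(x)}\leq\frac{dn}{1+(n-1)x}+\frac{L}{x}.
\]
Integration from $x_0\eqdef 1/(2dn+1)$ to $1$ gives
\[
  \abs{Z}\leq M(x_0)\,(2dn+1)^L\,n^{dn/(n-1)}.
\]

\paragraph{The initial value.}
It remains to show that $M(x_0)\leq 2$. Take $x=x_0$. By \eqref{eq:strict},
\[
  \E\rho(z)\leq\rho(y)+\E\dist(y,z)-\Pr[z\neq y].
\]
Compare this with \eqref{eq:rho}, which also shows that $\rho(y)\leq d/\eta$. We find that
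\[
  \Pr[z\neq y]\leq(1-\eta)\rho(y)\leq\frac{1-\eta}{\eta}\,d=\frac{dnx_0}{1-x_0}=\frac12.
\]
Thus $1/M(x_0)\geq\Pr[z=y]\geq 1/2$, as required.\qed

\begin{thebibliography}{9}
\bibitem{BFW}
J.~Briggs, Z.~Feng and C.~Wells.
\newblock Facets in the Vietoris--Rips complexes of hypercubes.
\newblock arXiv:2408.01288, 2024.

\bibitem{BS}
B.~Bukh and A.~Saatashvili.
\newblock Maximal sets of a given diameter in Hamming cubes.
\newblock arXiv:2507.10828, 2025.

\bibitem{DJPR}
E.~Davies, M.~Jenssen, W.~Perkins and B.~Roberts.
\newblock Independent sets, matchings, and occupancy fractions.
\newblock \emph{J. London Math. Soc.} 96:47--66, 2017.

\bibitem{FH}
N.~Fischer and M.~Habib.
\newblock An optimal algorithm for binary closest string.
\newblock arXiv:2605.31417, 2026.

\bibitem{GNR}
J.~Gramm, R.~Niedermeier and P.~Rossmanith.
\newblock Fixed-parameter algorithms for Closest String and related problems.
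\newblock \emph{Algorithmica} 37:25--42, 2003.
\end{thebibliography}

\end{document}
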